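\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\epf}{\hfill$\blacksquare$\bigskip}

\newtheorem{dfn}{Definition}
\newtheorem{rems}{Remarks}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{The depth of Clifford and CNOT circuits\\ on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n$ qubits occupy a square grid, with gates between neighbours only and no ancillas. We prove that the worst-case depth of a Clifford operation, and that of a linear reversible operation, is asymptotic to the counting lower bound. The leading constant is given by the growth rate of circuits on the infinite lattice. In particular, the known upper bounds $4n+O(1)$ are lowered to $16n/9+o(n)$ and $3n+o(n)$ respectively.
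\end{abstract}

\section{Introduction}

Our aim is to find how many layers of gates are needed, asymptotically, to perform an arbitrary Clifford operation or an arbitrary linear reversible operation on a square array of qubits. This number is known to be of the order of the number of qubits. To our knowledge, it was not known to have a leading constant.

We write $\F$ for the field with two elements, and logarithms are in base $2$. Circuits are exact and use neither ancillas nor measurements. Clifford operations are taken modulo Pauli operators and phases, which has no effect on their depth.

Let $\Lambda_N=\{1,\dots,N\}^2$ carry $n=N^2$ qubits. A layer is a set of CNOT gates on disjoint edges of this grid. In the \emph{linear model} there are no other gates, the operations form the group $GL_n(\F)$, and we put $\kappa=1$. In the \emph{Clifford model}, one-qubit Clifford gates may be inserted at no cost, the operations form the group $Sp_{2n}(\F)$, and we put $\kappa=2$. The depth of an operation is the least number of layers in a circuit for it. In each model, let $D(N)$ be the largest depth, let $B(N,T)$ be the number of operations of depth at most $T$, and let
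$$h=\lim_{T\to\infty}\ \lim_{N\to\infty}\frac{\log B(N,T)}{N^2T}.$$
Because of the order of the limits, $h$ only involves circuits of bounded depth on an unbounded lattice. There are $2^{\kappa n^2+O(n)}$ operations, and counting gives $D(N)\geq(\kappa/h-o(1))n$. We show that nothing is lost in this count (Theorem \ref{main} in Section 4, and Proposition \ref{num} for the numerical values).

\bigskip

{\bf Theorem. }{\it In both models $D(N)=(\kappa/h+o(1))\,n$, and almost every operation has depth $(\kappa/h+o(1))\,n$. The constant $\kappa/h$ lies between $0.76$ and $3$ in the linear model, and between $0.89$ and $16/9$ in the Clifford model.}

\bigskip

The text is arranged as follows. In \S2, we set up the symplectic notation, quote two facts on routing and on circuits along a path, and prove the counting bound.

In \S3, we estimate $h$ numerically. We then show that the rate $h$ is still attained in a finite box, at depths much larger than the side of the box.

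In \S4, we turn the many operations of one box into optimal circuits for all operations. The best previous bounds on the grid were $4n+O(1)$, due to Goubault de Brugi\`ere and Martiel [GM] in the linear model and to Maslov [M] in the Clifford model. When any two qubits may interact, the order $n/\log n$ was found by Jiang et al.\ [J] and the leading constants by Tamiya [T]. As in [PMH], [J] and [T], we save gates by computing parities of the control qubits once for many targets. The difference is that we cannot describe the circuits which attain the rate $h$, so we may use nothing but their number.

\section{Preliminaries}

\subsection{Operations and Circuits}

For a set $Q$ of qubits, let $V_Q=X_Q\oplus Z_Q$ be the space with basis $X_i,Z_i$ ($i\in Q$) and standard symplectic form $\omega$. The Hadamard gate $\mathsf H$ exchanges $X_i$ and $Z_i$, and the phase gate $\mathsf S$ sends $X_i$ to $X_i+Z_i$. The CNOT from $i$ to $j$ sends $X_i$ to $X_i+X_j$ and $Z_j$ to $Z_i+Z_j$. The CZ gate sends $X_i$ to $X_i+Z_j$ and $X_j$ to $X_j+Z_i$. The other basis vectors are fixed. Products of $\mathsf S$ and CZ gates are called \emph{diagonal}. They are the maps $x+z\mapsto x+z+\Gamma x$ with $\Gamma:X_Q\to Z_Q$ symmetric.

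In the linear model we put $E_Q=X_Q$ and $G_Q=GL(X_Q)\subset Sp(V_Q)$. In the Clifford model we put $E_Q=V_Q$ and $G_Q=Sp(V_Q)$. In both, $G_Q$ is irreducible on $E_Q$, and $\dim E_Q=\kappa|Q|$. An operation and its inverse have the same depth. We rely on two known facts.

\medskip
(R) Every permutation of the qubits of an $a\times b$ rectangle has depth $O(a+b)$ inside this rectangle [ACG].

(L) In both models, every operation on $m$ qubits forming a path has depth $O(m)$ on this path [KMS], [MY].
\medskip

The grid has a Hamiltonian path. Hence any operations on disjoint subsets of $\Lambda_N$, each of size at most $m$, can be performed together in depth $O(m+\sqrt n)$.

\subsection{Controlled Pauli Operations}

Let $C$ (the controls) and $Q$ (the targets) be disjoint. Let $\U(C,Q)$ be the group generated by the CNOT gates from $C$ to $Q$ and, in the Clifford model, by the CZ gates between $C$ and $Q$ and the diagonal operations on $C$. An element $u$ of this group fixes $Z_C$ pointwise, and there is a linear map $Y_u:X_C\to E_Q$ such that
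\begin{equation}\label{cp}
ux\in x+Y_ux+Z_C\quad(x\in X_C),\qquad
uv=v+\sum_{c\in C}\omega(v,Y_uX_c)Z_c\quad(v\in V_Q).
\end{equation}
The map $u\mapsto Y_u$ is a homomorphism onto $\Hom(X_C,E_Q)$. Its kernel is trivial in the linear model, and consists of the diagonal operations on $C$ in the Clifford model. For $g\in G_Q$ and $A\in GL(X_C)$,
\begin{equation}\label{conj}
Y_{g^{-1}ug}=g^{-1}Y_u,\qquad Y_{A^{-1}uA}=Y_uA.
\end{equation}

The next lemma will take care of all error terms. It borrows qubits in an unknown state, in the manner of [B].

\begin{lem}\label{crude}
For disjoint $C,Q\subset\Lambda_N$, every $u\in\U(C,Q)$ has depth
$$O\big(|C|(|C|+|Q|)/n+n^{0.9}\big).$$
\end{lem}

\pf Put $\ell=\lceil n^{0.9}\rceil$, and cut $C$ and $Q$ into as few packets of size at most $\ell$ as possible. A CZ rectangle is an operation that multiplies each basis state by $(-1)^{x^{\top}Ay}$, where $x$ and $y$ are the bit strings of two packets. A CNOT rectangle is a product of CNOT gates from a packet of $C$ to a packet of $Q$. Then $u$ is the product of a family of CNOT rectangles, a family of CZ rectangles, and diagonal operations inside the packets. The last factor has depth $O(\ell)$. Each family is commutative and has $O(|C|(|C|+|Q|)/\ell^2+n/\ell)$ members. It suffices to perform $\lfloor n/4\ell\rfloor$ members in depth $O(\ell)$.

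These members involve at most $n/2$ qubits. For each CZ rectangle among them, borrow two private strings $w,w'$ from the other qubits. Apply the rectangle to $(w,w')$ four times, following these applications by the additions of $x$ to $w$, $y$ to $w'$, $x$ to $w$ and $y$ to $w'$ respectively. This restores $w$ and $w'$, and the total exponent is
$$w^{\top}Aw'+(w+x)^{\top}Aw'+(w+x)^{\top}A(w'+y)+w^{\top}A(w'+y)=x^{\top}Ay.$$
The applications to different private strings run in parallel, in depth $O(\ell)$. The additions are made one after another, in total depth $O(\sqrt n\cdot n/\ell)=O(\ell)$. For CNOT rectangles, conjugate this scheme by $\mathsf H$ on $Q$ and on the strings $w'$. All of its steps then become linear operations.
\epf

\subsection{The Counting Bound}

In the Clifford model, all one-qubit gates can be pushed to the end of a circuit, where they give at most $6^n$ possibilities. Each CNOT is then replaced by one of its nine conjugates
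$$v\mapsto v+\omega(v,P)P'+\omega(v,P')P,$$
where $P,P'$ are nonzero vectors at the two ends of the edge. We count circuits in this form. In particular, $\log B(N,T)=O(n(T+1))$.

\begin{lem}\label{count}
The limits defining $h$ exist. For each $\eps>0$ there is $T_0$ such that $\log B(N,T)\leq(h+\eps)\,n\,(T+T_0)$ for all $N$ and $T$.
\end{lem}

\pf Using disjoint squares, $B(N',T)\geq B(N,T)^{\lfloor N'/N\rfloor^2}$. So $N^{-2}\log B(N,T)$ converges to its supremum $\beta(T)$. The function $\beta$ is subadditive, so $\beta(T)/T$ converges. Choose $T_0$ with $\beta(T_0)\leq(h+\eps)T_0$, and use $B(N,T)\leq B(N,T_0)^{\lceil T/T_0\rceil}$.
\epf

\section{The Growth Rate}

\subsection{Numerical Bounds}

\begin{prop}\label{num}
We have $1/3\leq h\leq\frac18\log1473$ in the linear model, and $9/8\leq h\leq\frac18\log233425$ in the Clifford model.
\end{prop}

\pf The number of layers is $\sum z^{|\mu|}$, summed over the matchings $\mu$ of the grid, with $z=2$ or $z=9$. By [DJPR], for a $4$-regular graph on $n$ vertices this sum is at most the power $n/8$ of its value $1+16z+72z^2+96z^3+24z^4$ for $K_{4,4}$. The grid is a subgraph of the torus, and the upper bounds follow.

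For the lower bounds, call a $2\times2$ square a plaquette. Number its bottom corners $1,2$ and its top corners $3,4$, from left to right, so that $\bar a=5-a$ is opposite to $a$. Suppose that we have a set $A$ of corners and a family $\mathcal F$ of operations of depth at most $d$ on a plaquette, such that:

i) for $u\in\mathcal F$ and $a\in A$, the component of $uX_a$ at $\bar a$ is $X_{\bar a}$;

ii) an element $u\in\mathcal F$ is determined by the vectors $uX_a$, $a\in A$.

\noindent We claim that $h\geq(\log|\mathcal F|)/4d$. Consider $t$ periods. In each, tile the plane by plaquettes, shifting the tiling by $(1,1)$ from one period to the next. Apply an element of $\mathcal F$ to every plaquette contained in $\Lambda_N$. These elements are chosen freely at distance more than $t$ from the boundary, and are fixed elsewhere.

Let $j$ be the corner $a\in A$ of a free plaquette of period $s$, and let $\vec e$ be the vector from $a$ to $\bar a$. By i) and induction along the diagonal, the first $s-1$ periods send $X_{j-(s-1)\vec e}$ to a vector which has component $X_j$ at $j$ and is supported in the quadrant with vertex $j$ opposite to $\vec e$. This quadrant meets the plaquette only at $j$. So after period $s$, the restriction of the vector to the plaquette is $uX_a$. By ii), the total operation determines the last period. We remove that period and repeat. Thus $\beta(dt)\geq t(\log|\mathcal F|)/4$, as claimed.

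In the Clifford model, let $A$ consist of all four corners, and take
$$u=\mathsf H\,\mathsf S^{b}\,\mathrm{CZ}_{\rm vert}\,\mathsf H\,\mathsf S^{c}\,\mathrm{CZ}_{\rm hor},\qquad b,c\in\F^4 .$$
Here $\mathsf H$ acts on all four qubits, and each CZ layer on two parallel edges. The components of $uX_1$ at $2,3,4$ are $Z_2+b_2X_2$, $c_1X_3$ and $X_4$, and the other corners behave symmetrically. Take also the operations obtained by exchanging the two directions. They are recognised by the neighbour of $1$ at which a $Z$ occurs. We get $|\mathcal F|=2^9$ with $d=2$.

In the linear model, let $A=\{1,2\}$. Write the matrix with columns $uX_1,uX_2$ as a pair $(P,P')$ of $2\times2$ blocks, for the bottom and top rows of the plaquette. The identity gives $(I,0)$, and i) says that both off-diagonal entries of $P'$ are $1$. A horizontal gate multiplies a block on the left by $x=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ or by $y=x^{\top}$. An upward gate adds a row of $P$ to the same row of $P'$. With three layers we obtain the following pairs.

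1) Two upward gates followed by two horizontal layers give the ten pairs with $P\in\{I,x,y,xy,yx\}$ and $P'\in\{xy,yx\}$.

2) Applying $x$ at the bottom, then the left upward gate, then $y$ at the top together with an optional gate at the bottom, gives $P\in\{I,x,yx\}$ and $P'=\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. With the mirror images, this makes five pairs.

3) Two upward gates, then $y$ at the bottom and $x$ at the top, then two upward gates, give $(y,x+y)$.

\noindent We get $|\mathcal F|=16$ with $d=3$.
\epf

\subsection{Slanted Circuits}

The definition of $h$ provides many operations in a box that is much wider than their depth. We need the opposite regime, and a long product of such operations might not determine its factors. We shall therefore record the factors on a few extra qubits. These have to cross the box without stopping the computation, which leads to the following notion.

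\begin{dfn}
The \emph{abscissa} $x$ of a gate is the smaller abscissa of its two qubits. A circuit is \emph{slanted of width $w$} if its gates can be given integer times $t$, strictly increasing along each qubit, so that $t-x$ stays in a set of $w$ consecutive integers. Let $S(N,w)$ be the number of operations on $\Lambda_N$ that have such a circuit.
\end{dfn}

Gates which share a qubit have abscissae differing by at most $1$. So the product of slanted circuits of widths $w$ and $w'$ is slanted of width $w+w'+1$. A layer has width $1$, hence a circuit of depth $d$ has width at most $2d$. Conversely, a circuit of width $w$ on $\Lambda_N$ has depth at most $w+N$.

\begin{lem}\label{slant}
For $4\leq w\leq N/2$, we have $\log S(N,w)\geq hN^2w-O(Nw^2)$.
\end{lem}

\pf Consider a circuit of depth $T$ on $\Lambda_L$. A chain is a sequence of gates at increasing times, in which consecutive gates share a qubit. Both $t-x$ and $t+x$ are weakly increasing along chains. Cut the $(x,t)$-plane into the parallelograms
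$$iw<t-x\leq(i+1)w,\qquad 2j(N-w)<t+x\leq2(j+1)(N-w).$$
The circuit is the product of its parts in these parallelograms, in the lexicographic order of $(i,j)$. Each part is slanted of width $w$ and occupies at most $N-w/2+2\leq N$ consecutive columns. A parallelogram has area $(N-w)w$, so there are $(1+o(1))LT/((N-w)w)$ parts as $L,T\to\infty$.

Cut $\Lambda_L$ into horizontal strips of height $N$, the last one possibly lower. In a given part, call a gate exceptional if it ends a chain of that part which starts with a gate joining two strips. The exceptional gates can be postponed to the end of the part. Along a chain, $t-x$ increases strictly after each vertical gate, so they lie within distance $w$ of the cuts. There are therefore $2^{O(Nw^2)}$ choices for them in each strip. The other gates give at most $S(N,w)$ operations in each strip. Hence
$$\log B(L,T)\leq(1+o(1))\frac{L^2T}{N(N-w)w}\big(\log S(N,w)+O(Nw^2)\big)+O(L^2).$$
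Let $L$, and then $T$, tend to infinity.
\epf

\subsection{Deep Circuits in a Box}

In this subsection, $m\geq2$ is a fixed integer and $N$ is a large multiple of $2m^5$. We put
$$w=N/m,\qquad\ell=N/m^2,\qquad r=N/m^3.$$
By the Gilbert--Varshamov bound, there is a linear code $\mathcal C\subset\F^\ell$ of codimension $\ell/m^3$ and minimum distance at least $\delta\ell$, where $\delta>0$ depends only on $m$. Divide $\Lambda_N$ into $\ell\times\ell$ squares, and call their rows and columns segments. Let $W_0\subset V_{\Lambda_N}$ be spanned by the vectors $\sum a_iX_i$ and $\sum a_iZ_i$, where $i$ runs over a segment and $a\in\mathcal C^\perp$.

Suppose that a linear form vanishes on $W_0$. Its values on the $X_i$ of a square form an array with all rows and columns in $\mathcal C$, and so do its values on the $Z_i$. Therefore, if the form is not zero, it is nonzero on at least $(\delta\ell)^2$ basis vectors.

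Let $\mathcal S$ be the set of operations counted by $S(N,w)$, so that $\log|\mathcal S|=O(N^3)$. We show that a few vectors suffice to distinguish half of them. The proof uses the device of removing correlations by conditioning, as in [RT].

\begin{lem}\label{probe}
For large $N$, there is a set $J$ of basis vectors, at most $r$ in each row of $\Lambda_N$, such that the maps $b^{-1}$, $b\in\mathcal S$, have at least $|\mathcal S|/2$ distinct restrictions to $W=W_0+\langle J\rangle$.
\end{lem}

\pf Put $k=\lceil N^{7/4}\rceil$. Let $\mathbf v=(v_1,\dots,v_k,v'_1,\dots,v'_k)$ be uniformly random basis vectors and let $b$ be uniform in $\mathcal S$, all independent. Put $y_0=b^{-1}|_{W_0}$, $y_i=b^{-1}v_i$ and $y'_j=b^{-1}v'_j$. The chain rule for mutual information gives
$$\sum_{i,j=1}^k I\big(y_i;y'_j\mid y_0,\dots,y_{i-1},y'_1,\dots,y'_{j-1},\mathbf v\big)
=I\big(y_1,\dots,y_k;y'_1,\dots,y'_k\mid y_0,\mathbf v\big).$$
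This is at most $\log|\mathcal S|$, so we can fix $(i,j)$ whose term is $O(N^{-1/2})$.

Let $W'$ be spanned by $W_0,v_1,\dots,v_{i-1},v'_1,\dots,v'_{j-1}$. Let $b'$ be uniform among the elements of $\mathcal S$ with $b'^{-1}|_{W'}=b^{-1}|_{W'}$, and put
$$\varphi(v,v')=\omega(b^{-1}v,b'^{-1}v')+\omega(v,v').$$
Our term is the mean relative entropy of the conditional law of $(b^{-1}v_i,b^{-1}v'_j)$ with respect to that of $(b^{-1}v_i,b'^{-1}v'_j)$. The first law is carried by the pairs on which $\omega$ equals $\omega(v_i,v'_j)$. If the second gives mass $1-p$ to these pairs, the relative entropy is at least $-\log(1-p)\geq p$. Thus
$$\Pr\big(\varphi(v_i,v'_j)\neq0\big)=O(N^{-1/2}).$$

The form $\varphi$ vanishes when either argument is in $W_0$. If $b\neq b'$, its matrix has a nonzero row, hence at least $(\delta\ell)^2$ nonzero columns, hence at least $(\delta\ell)^4$ nonzero entries. This is a proportion of the entries that depends only on $m$. As $(v_i,v'_j)$ is independent of $(b,b')$, we get $\Pr(b\neq b')\to0$.

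Now $|\mathcal S|\Pr(b=b'\mid\mathbf v)$ is exactly the number of distinct restrictions to $W'$. So this number is at least $|\mathcal S|/2$ with probability tending to $1$. Let $J$ be the set of entries of $\mathbf v$. The number of entries in a given row has mean and variance $O(N^{3/4})$. By Chebyshev's inequality, the probability that some row has more than $r$ of them tends to $0$.
\epf

In the next lemma, the data occupy an $N\times N$ square, and $10r$ columns of further qubits, called recorders, lie immediately to its left.

\begin{lem}\label{station}
There is a slanted CNOT circuit of width $O(\ell)$ which moves the data $10r$ columns to the left and the recorders to the right of the data, and has the following property. Apart from this permutation, and after conjugation by $\mathsf H$ on some recorders, it is a controlled Pauli operation $u$ of the Clifford model, from the recorders to the data, and the image of $Y_u$ contains $W$. The implied constant is absolute.
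\end{lem}

\pf Take a recorder followed by a row of data, in positions $0,\dots,N$, holding the bits $z,d_1,\dots,d_N$. Apply the CNOT from $i$ to $i+1$ for $i=0,\dots,N-1$, and then the CNOT from $i+1$ to $i$ for $i=0,\dots,N-1$. Each of these two ladders has width $1$. The result is $d_1,\dots,d_N,z+\sum d_i$. Apart from the shift, and up to $\mathsf H$ on the recorder, the recorder has controlled the vector $\sum Z_i$. If we reverse every gate, it controls $\sum X_i$ instead.

Group the data of the row into adjacent pairs. Call a vector of type $X$ or $Z$ in this row full if it is nonzero on every pair. Conjugating by one layer, we can make the recorder control any full vector. Every vector of type $X$ or $Z$ in the row is a sum of two full ones. All rows can be treated simultaneously. Hence, with $2r$ columns of recorders and width $O(r)$, we can put any $r$ such vectors from each row into the image of $Y_u$.

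Three of these rounds deal with $J$ and with the horizontal generators of $W_0$ of both types. For the vertical generators of type $X$, first apply to each vertical segment a linear operation taking their span onto the span of the $X_{(x,y)}$ of that segment with $x\equiv y\pmod{m^3}$. There are $r$ such vectors in each row. Make a fourth round for them, and undo the linear operations. By (L), this adds $O(\ell)$ to the width. A fifth round deals with type $Z$ in the same way.
\epf

\begin{prop}\label{box}
For each $\eta>0$ there are $N_0$ and $T$ such that
$$N_0\leq\eta T,\qquad T\leq\eta N_0^2,\qquad\log B(N_0,T)\geq(h-\eta)N_0^2T.$$
\end{prop}

\pf By Lemma \ref{probe}, there is $\mathcal S'\subset\mathcal S$ of size at least $|\mathcal S|/2$ on which $b\mapsto b^{-1}|_W$ is injective. Put $m^2$ groups of $10r$ columns of recorders to the left of the data. Everything fits in a square of side $N_0=N(1+10/m)$. For $s=1,\dots,m^2$, apply any $b_s\in\mathcal S'$ to the data at their current position, and then apply Lemma \ref{station} with the next group of recorders. The circuit has width $m^2(w+O(\ell))$. So its depth is at most $T=(m+O(1))N$.

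Up to a fixed permutation and a fixed conjugation, the operation performed is
$$u_{m^2}b_{m^2}\cdots u_1b_1=g_{m^2}\,(g_{m^2}^{-1}u_{m^2}g_{m^2})\cdots(g_1^{-1}u_1g_1),\qquad g_s=b_s\cdots b_1,$$
where the $u_s$ are fixed and have disjoint sets of controls. By \eqref{cp}, its block on the data is $g_{m^2}$. By \eqref{conj}, it then determines each $g_s^{-1}Y_{u_s}$, and so each $g_s^{-1}|_W$. Since $b_s^{-1}=g_{s-1}g_s^{-1}$, it determines $b_1,b_2,\dots$ in turn. Lemma \ref{slant} now gives
$$\log B(N_0,T)\geq m^2\log|\mathcal S'|\geq(hm-O(1))N^3.$$
The implied constants are absolute. It remains to take $m$ large, and then $N$ large.
\epf

\section{The depth of an arbitrary operation}

Let $0<\eta<h$, and take $N_0,T$ from Proposition \ref{box}. A \emph{register} is a square of $N_0^2$ qubits. We write $G$ and $E$ for its group and its space, and we put
$$e=\dim E=\kappa N_0^2,\qquad\lambda=\log B(N_0,T),\qquad R=\lfloor e^2/\lambda\rfloor+1.$$
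Choose $\ell_0$ such that every element of $G$ has depth at most $\ell_0T$. Then choose $\ell_1$ such that
\begin{equation}\label{margin}
R\lambda\ell_1>e^2(\ell_0+\ell_1).
\end{equation}

We shall send the same stream of control qubits past many registers, while each register runs a circuit of its own. By \eqref{conj}, the effect of the stream on a register depends on that circuit. The following definition describes the possible effects.

\begin{dfn}
An \emph{episode} is a sequence of $\ell_0+\ell_1$ endomorphisms of $E$ of the form
$$(0,\dots,0,\ \epsilon_1g_1^{-1},\dots,\epsilon_{\ell_1}g_{\ell_1}^{-1}),\qquad\epsilon_i\in\F,\ g_i\in G,$$
where each $g_{i+1}g_i^{-1}$ has depth at most $T$. A \emph{program} of length $t$ is a concatenation $(\gamma_1,\dots,\gamma_t)$ of episodes. We regard it as the map $E^t\to E$, $(a_s)\mapsto\sum\gamma_sa_s$.
\end{dfn}

The next proof combines the collision estimate of the leftover hash lemma [ILL] with the classical greedy covering by translates (see [CHLL]).

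\begin{lem}\label{code}
There are an integer $t$ and $A_1,\dots,A_{R+2}\in GL(E^t)$ such that every linear map $E^t\to E$ equals $\sum_{i=1}^{R+2}\Pi_iA_i$ for some programs $\Pi_i$ of length $t$.
\end{lem}

\pf Draw an episode $\gamma$ with all $\epsilon_i=1$, taking $g_1$ uniform in $G$ and the $g_{i+1}g_i^{-1}$ uniform among the operations of depth at most $T$, independently. Its entropy is at least $\ell_1\lambda$. For a subspace $U\subset E^*$, let $f(U)$ be the entropy of $\gamma_U=(\xi\circ\gamma)_{\xi\in U}$. Then
$$f(U+U')+f(U\cap U')\leq f(U)+f(U').$$
So the subspaces minimising $f(U)-f(E^*)\dim U/e$ are closed under sums. The largest of them is $G$-invariant, because $g\gamma$ has the same law as $\gamma$. By irreducibility it is $0$ or $E^*$, and the minimum is $0$. Hence $f(U)\geq\ell_1\lambda\dim U/e$ for all $U$.

Let $t$ be a large multiple of $\ell_0+\ell_1$. Let $\Pi=(\Pi_1,\dots,\Pi_R):E^{Rt}\to E$ consist of independent episodes with this law. By \eqref{margin}, the entropy of $\Pi_U$ is at least $(1+\theta)te\dim U$, for some $\theta>0$ independent of $t$. By the law of large numbers, the following event has probability at least $1/2$: for every $U$, the value taken by $\Pi_U$ has probability at most $2^{-te\dim U}$. Let $\Pi,\Pi'$ be independent, each conditioned on this event. Then
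$$\Pr(\Pi_U=\Pi'_U)\leq2\cdot2^{-te\dim U}.$$

Fix $\Pi,\Pi'$, and let $U$ be the annihilator of the image of $\Pi-\Pi'$, so that $\Pi_U=\Pi'_U$. For independent uniform endomorphisms $A_1,\dots,A_R$ of $E^t$, the equality $\sum\Pi_iA_i=\sum\Pi'_iA_i$ has probability $2^{-te(e-\dim U)}$. The $A_i$ are all invertible with probability at least $4^{-R}$. So for some invertible $A_i$, the probability of this equality over $\Pi,\Pi'$ is at most $2\cdot4^R\nu\,2^{-te^2}$, where $\nu$ is the number of subspaces of $E^*$. By the Cauchy--Schwarz inequality, the set $\Sigma$ of all sums $\sum_{i\leq R}\Pi_iA_i$ has density at least $(2\cdot4^R\nu)^{-1}$ in $\Hom(E^t,E)$. This bound does not depend on $t$.

If the complement of a set has density $\alpha$, then by averaging, the complement of its union with a suitable translate has density at most $\alpha^2$. Iterating, we find $Y_1,\dots,Y_s$, with $s=O(\log t)$, such that $\Sigma+\langle Y_1,\dots,Y_s\rangle=\Hom(E^t,E)$. For large $t$, a program has at least $s$ episodes. Let $A$ be an endomorphism of $E^t$ whose component at the last position of the $j$-th episode is $Y_j$, for $j\leq s$. Every combination of the $Y_j$ is then $\Pi_0A$, for a program $\Pi_0$ in which all $g_i$ are $1$. Every square matrix of size at least $2$ over a field is a sum of two invertible ones [Z]. Write $A=A_{R+1}+A_{R+2}$ in this way, and take $\Pi_{R+1}=\Pi_{R+2}=\Pi_0$.
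\epf

\begin{prop}\label{round}
Fix $q\geq5$. Let $u_i\in\U(C_i,Q_i)$ be at most four operations on pairwise disjoint subsets $C_i\cup Q_i$ of $\Lambda_N$, where $|C_i|-n/q$ is bounded as $N\to\infty$. Then their product has depth at most
$$\frac{\kappa n}{hq}+O\Big(\frac n{q^2}\Big)+o(n).$$
The constant in the $O$ is absolute, and the $o(n)$ is uniform in the $u_i$.
\end{prop}

\pf Fix $\eta$, and with it $N_0,T,t$ and the $A_j$. Tile $\Lambda_N$, except for $O_\eta(\sqrt n)$ sites, by boxes of side $N_0$, ordered so that consecutive boxes share a side. Discard $O_\eta(1)$ controls and $O_\eta(\sqrt n)$ targets, so that each $|C_i|$ is a multiple of $te$, each $|Q_i|$ is a multiple of $N_0^2$, and all these qubits fit in the boxes. By Lemma \ref{crude}, the discarded parts and any diagonal corrections on the $C_i$ cost $O(n/q^2)+o(n)$. So we only need operations with the prescribed maps $Y_{u_i}$. They will run side by side on disjoint intervals of boxes, sharing the global permutations. We describe one of them and drop the index $i$.

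Divide $Q$ into registers. Divide $C$ into $k=|C|/e$ \emph{words} of $e$ qubits, each filling $\kappa$ boxes, and identify the space $X$ of a word with $E$. Group the words into \emph{batches} of $t$ consecutive words. For each batch and each register, Lemma \ref{code} writes the corresponding block $E^t\to E$ of $Y_u$ as $\sum_j\Pi_jA_j$.

Using (R), arrange the qubits in $k$ consecutive cells, each made of one word and $O(q)$ registers. A \emph{step} has three parts.

1) Each register undergoes a circuit of depth at most $T$.

2) Each register is, or is not, coupled to the word of its cell, by an element of $\U(\text{word},\text{register})$ whose map $Y$ is the identity of $E$.

3) The words are exchanged between cells $2i-1$ and $2i$ for all $i$, and then between cells $2i$ and $2i+1$ for all $i$.

\noindent Parts 2) and 3) need $O(q)$ rounds of swaps of adjacent boxes and of qubitwise CNOT or CZ gates between adjacent boxes. By (R), a step has depth $T+O(qN_0)$. The permutation in 3) is a $k$-cycle. We may therefore place the words so that every cell receives them in their cyclic order. In $k+t$ steps, every register then sees each batch pass by, in order, during $t$ consecutive steps.

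We make $R+2$ passes. In pass $j$ we apply $A_j$ to each batch, perform $k+t$ steps, and apply $A_j^{-1}$ to each batch. These changes of basis, with the routing, have depth $O_\eta(\sqrt n)$. Call \emph{frame} of a register the product of all the circuits it has undergone in part 1). While a batch passes by, the register follows its program $\Pi_j$ for this batch. In each episode, it uses the first $\ell_0$ steps to bring its frame to $g_1$. It has the frames $g_1,\dots,g_{\ell_1}$ in the remaining steps, and is coupled when $\epsilon_i=1$. After the last pass, all frames are reset to $1$ and all qubits return to their sites. By \eqref{conj}, the result lies in $\U(C,Q)$, and its blocks are the sums $\sum_j\Pi_jA_j$, as required.

The depth is $(R+2)(k+t)(T+O(qN_0))+O_\eta(\sqrt n)$. By Proposition \ref{box}, we have $N_0\leq\eta T$ and
$$(R+2)kT\leq\Big(\frac{eT}{\lambda}+\frac{3T}e\Big)|C|\leq\Big(\frac{\kappa}{h-\eta}+3\eta\Big)|C|.$$
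Since $\eta$ is arbitrary, the proposition follows.
\epf

The depth in Proposition \ref{round} does not decrease with the number of targets. So we need an elimination in which nearly all qubits are targets all the time. In the linear model, Gauss--Jordan elimination has this property. In the Clifford model, we shall exploit the fact that a Pauli vector often matters only modulo a Lagrangian subspace. Recall that, after Hadamard gates on suitable qubits, any Lagrangian becomes the graph $\{x+\Gamma x\}$ of a symmetric map $\Gamma:X\to Z$ (see [VDD]).

\begin{lem}\label{split}
In the Clifford model, let $C',C'',Q',Q''\subset\Lambda_N$ be disjoint, with $|Q'|=|Q''|$. Put $C=C'\cup C''$ and $Q=Q'\cup Q''$, and let $L\subset V_Q$ be Lagrangian. Every linear map $X_C\to V_Q$ is congruent modulo $L$ to $Y_u$ for some
$$u=\rho^{-1}u'u''\rho\in\U(C,Q),\qquad u'\in\U(C',Q'),\quad u''\in\U(C'',Q''),$$
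where $\rho\in G_Q$ has depth $O(\sqrt n)$.
\end{lem}

\pf Make $L$ the graph of $\Gamma$ by Hadamard gates, and match $Q'$ with $Q''$. CZ gates on matched pairs add an arbitrary diagonal matrix $\Delta$ to the block $\Gamma_{Q'Q''}$. The determinant of $\Gamma_{Q'Q''}+\Delta$ is a nonzero multilinear polynomial in the entries of $\Delta$, so we can make this block invertible. This defines $\rho$, and $V_Q=\rho L\oplus V_{Q'}=\rho L\oplus V_{Q''}$. Given $Y:X_C\to V_Q$, project $\rho Y$ along $\rho L$, into $V_{Q'}$ on $X_{C'}$ and into $V_{Q''}$ on $X_{C''}$. Take these projections as $Y_{u'}$ and $Y_{u''}$, and use \eqref{conj}.
\epf

We call such a $u$ a \emph{split} operation with controls $C'$ and $C''$.

\begin{thm}\label{main}
In both models, $D(N)=(\kappa/h+o(1))\,n$. For each $\eps>0$, the proportion of operations of depth at most $(\kappa/h-\eps)n$ tends to $0$.
\end{thm}

\pf The second assertion and the lower bound follow from Lemma \ref{count}. For the upper bound, fix a large even $q$. Divide $\Lambda_N$ into blocks $Q_1,\dots,Q_q$ of sizes $n/q+O_q(1)$, all even except possibly the first. We show that every $g$ has depth at most $\kappa n/h+O(n/q)+o(n)$.

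In the linear model, permute the columns of $g$ so that all its leading principal minors are nonzero. Block Gauss--Jordan elimination makes it block diagonal by means of $q$ operations, the $j$-th of which lies in $\U(Q_j,\Lambda_N\setminus Q_j)$. Apply Proposition \ref{round} to each. A block diagonal operation has depth $O(n/q)$, and we are done.

In the Clifford model, write $Z=Z_{\Lambda_N}$. We first reduce $g$ to the stabiliser of $Z$, then reduce it within this stabiliser, and finally run the two reductions at the same time.

\medskip
{\it First reduction.} We construct $v_j$, for $0\leq j<q/2$, acting on the blocks of index greater than $2j$, such that $v_{q/2-1}\cdots v_0\,gZ=Z$. Put $C=Q_{2j+1}\cup Q_{2j+2}$, and let $Q$ be the union of the later blocks. Suppose that
$$v_{j-1}\cdots v_0\,gZ=Z_{Q_1\cup\dots\cup Q_{2j}}\oplus L,$$
with $L$ Lagrangian in $V_{C\cup Q}$. After Hadamard gates, $L$ is the graph of some $\Gamma$. Let $L_Q\subset V_Q$ be the graph of $\Gamma_{QQ}$. The diagonal operation $u_0$ which cancels the rows and columns of $\Gamma$ indexed by $C$ lies in $\U(C,Q)$, and $u_0L=X_C\oplus L_Q$.

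Take a split operation $u$, with controls $Q_{2j+1}$ and $Q_{2j+2}$, such that $Y_u\equiv Y_{u_0}$ modulo $L_Q$. By \eqref{cp}, $uu_0^{-1}$ fixes $L_Q$ pointwise and maps each $x\in X_C$ into $x+L_Q+Z_C$. So $uL$ is the direct sum of $L_Q$ and of the graph of a map $X_C\to Z_C$, which is symmetric because $uL$ is Lagrangian. A diagonal operation on $C$, followed by Hadamard gates on $C$, takes it to $Z_C\oplus L_Q$. The product of these operations is $v_j$.

\medskip
{\it Second reduction.} An operation $p$ that stabilises $Z$ has a linear part $\bar p$, its matrix on $V/Z\simeq X$. It is the product of the linear operation $\bar p$ and a diagonal operation. Let $p=v_{q/2-1}\cdots v_0\,g\,\sigma$, where the permutation $\sigma$ of the qubits makes all leading principal minors of $\bar p$ nonzero. We regard $\bar p$ as a $q\times q$ block matrix. Left multiplication by a controlled Pauli operation $u$ adds combinations of the control rows to the target rows, as prescribed by $Y_u$ modulo $Z$.

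Define $c(j)$ by letting $2c(j)-1$ be the odd part of $j$. Then $c(j)<j$ for $j\geq2$. For $j=1,\dots,q$, stage $j$ applies in turn:

1) an operation $a_j\in\U(Q_j,Q_1\cup\dots\cup Q_{j-1})$ which clears the entries $(i,j)$ with $i<j$;

2) a split operation $b_j$, with controls $Q_j$ and $Q_{c(j)}$, which clears the entries $(i,j)$ and $(i,c(j))$ with $j<i\leq\min(2j,q)$. Its targets are these blocks $Q_i$, and $L$ is the span of their $Z$ vectors. For $j=1$ we simply take $b_1\in\U(Q_1,Q_2)$.

Each entry $(i,k)$ with $k<i$ is treated before stage $i$. If $i\leq2k$, this happens at stage $k$. Otherwise it happens at the largest stage $j<i$ of the form $2^s(2k-1)$, since then $i\leq2j$ and $c(j)=k$.

We check by induction that the stages are possible, that cleared entries remain zero, and that after stage $j$ the upper left $j\times j$ corner is block diagonal and invertible. Before stage $j$, row $j$ vanishes to the left of the diagonal. The first $j$ rows have only been combined among themselves, so the corner is invertible, and therefore so is the entry $(j,j)$. Thus $a_j$ exists, and it does not change the first $j-1$ columns. After $a_j$, rows $j$ and $c(j)$ have only their diagonal entries in the first $j$ columns. So $b_j$ exists by Lemma \ref{split}, and it changes no other entry in these columns. In the end the linear part is block diagonal.

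It remains to remove the diagonal factor. We may replace each $a_j$ by $a_jd_j$, where $d_j$ is any diagonal element of $\U(Q_j,Q_1\cup\dots\cup Q_{j-1})$, and keep the $b_j$. This changes no linear part. Let $\Gamma_j$ be the matrix of $d_j$, and let $\bar p_j$ be the linear part just before stage $j$. The final result is multiplied on the right by the diagonal operation with matrix
$$\sum_j\bar p_j^{\top}\Gamma_j\,\bar p_j.$$
Let $F_j$ be the span of the rows of $\bar p$ in the first $j$ blocks. The rows of $\bar p_j$ in the first $j-1$ blocks form a basis of $F_{j-1}$, and those in block $j$ complete it to a basis of $F_j$. So the $j$-th summand ranges over a complement of the symmetric tensors in $F_{j-1}\otimes F_{j-1}$ inside the symmetric tensors in $F_j\otimes F_j$. The sum therefore ranges over all symmetric matrices. We choose the $d_j$ so that the final result is a linear operation. Being block diagonal, it has depth $O(n/q)$.

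\medskip
{\it Scheduling.} For $i\leq j$, the operations $a_i,b_i$ act on blocks of index at most $2j$, so they commute with $v_j$. We may thus proceed in rounds $j=0,\dots,q$, where round $j$ performs those of $v_j,a_j,b_j$ that are defined.

For $j\geq2$, write $a_j=a'a''$, where $a''\in\U(Q_j,Q_{c(j)})$ and $a'$ has the other earlier blocks as targets. Perform $a''$ first. With $b_j=\rho^{-1}u'u''\rho$ as in Lemma \ref{split}, we have
$$b_ja'=\rho^{-1}(u'a')\,u''\rho.$$
Here $u'a'$ has controls $Q_j$, $u''$ has controls $Q_{c(j)}$, and they act on disjoint sets of qubits. Together with the two middle factors of the split operation in $v_j$, they form a family to which Proposition \ref{round} applies. Everything else in a round has depth $O(n/q^2)+o(n)$: the conjugating operations have depth $O(\sqrt n)$, and Lemma \ref{crude} covers $a''$, $b_1$ and the diagonal factor of $v_j$. So the depth of $g$ is at most
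$$(q+1)\Big(\frac{2n}{hq}+O\Big(\frac n{q^2}\Big)+o(n)\Big)+O\Big(\frac nq\Big)=\frac{2n}h+O\Big(\frac nq\Big)+o(n).$$
Since $q$ is arbitrarily large, this completes the proof.
\epf

\begin{rems}

1) With Proposition \ref{num}, every Clifford operation has depth at most $16n/9+o(n)$, and every invertible matrix has a CNOT circuit of depth at most $3n+o(n)$. Any larger family of local circuits with distinct products lowers these bounds at once, without a new synthesis method.

2) We have no closed formula for $h$. The constants hidden in the $o(n)$ are also very large, so the circuits of [GM] and [M] remain preferable at practical sizes.

\end{rems}

Finally, the theorem determines the size of all balls. Their logarithm grows with constant slope until the group is exhausted.

\begin{prop}
If $N$ and $T$ both tend to infinity, then
$$\log B(N,T)=(1+o(1))\min(hnT,\ \kappa n^2).$$
\end{prop}

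\pf The upper bound follows from Lemma \ref{count}. For the lower bound we may assume that $T\leq D(N)$. Write $D(N)=kT+T'$ with $k\geq1$ and $0\leq T'<T$. For each $\eps>0$, Theorem \ref{main} and Lemma \ref{count} give
$$(1+o(1))\,hn(kT+T')=\log|G_{\Lambda_N}|\leq k\log B(N,T)+(h+\eps)\,n\,(T'+T_0).$$
Dividing by $knT$, we obtain $\log B(N,T)\geq(h-\eps-o(1))\,nT$.
\epf

\section{References}

\noindent{\bf [ACG]} {\sc N. Alon, F. R. K. Chung, R. L. Graham}, Routing permutations on graphs via matchings, {\em SIAM J. Discrete Math.}, {\bf 7}, (1994), 513--530.

\noindent{\bf [B]} {\sc A. Barenco et al.}, Elementary gates for quantum computation, {\em Phys. Rev. A}, {\bf 52}, (1995), 3457--3467.

\noindent{\bf [CHLL]} {\sc G. Cohen, I. Honkala, S. Litsyn, A. Lobstein}, {\em Covering Codes}, North-Holland, Amsterdam (1997).

\noindent{\bf [DJPR]} {\sc E. Davies, M. Jenssen, W. Perkins, B. Roberts}, Independent sets, matchings, and occupancy fractions, {\em J. London Math. Soc.}, {\bf 96}, (2017), 47--66.

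\noindent{\bf [GM]} {\sc T. Goubault de Brugi\`ere, S. Martiel}, Shallower CNOT circuits on realistic quantum hardware, arXiv:2303.07302.

\noindent{\bf [ILL]} {\sc R. Impagliazzo, L. Levin, M. Luby}, Pseudo-random generation from one-way functions, {\em Proc. STOC}, (1989), 12--24.

\noindent{\bf [J]} {\sc J. Jiang, X. Sun, S.-H. Teng, B. Wu, K. Wu, J. Zhang}, Optimal space-depth trade-off of CNOT circuits in quantum logic synthesis, arXiv:1907.05087.

\noindent{\bf [KMS]} {\sc S. Kutin, D. Moulton, L. Smithline}, Computation at a distance, {\em Chicago J. Theoret. Comput. Sci.}, (2007), Article 1.

\noindent{\bf [M]} {\sc D. Maslov}, Shallow Clifford circuits on square lattices, arXiv:2611.19671.

\noindent{\bf [MY]} {\sc D. Maslov, W. Yang}, CNOT circuits need little help to implement arbitrary Hadamard-free Clifford transformations they generate, {\em npj Quantum Inf.}, {\bf 9}, (2023).

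\noindent{\bf [PMH]} {\sc K. Patel, I. Markov, J. Hayes}, Optimal synthesis of linear reversible circuits, {\em Quantum Inf. Comput.}, {\bf 8}, (2008), 282--294.

\noindent{\bf [RT]} {\sc P. Raghavendra, N. Tan}, Approximating CSPs with global cardinality constraints using SDP hierarchies, {\em Proc. SODA}, (2012), 373--387.

\noindent{\bf [T]} {\sc S. Tamiya}, The worst-case depth of Clifford circuits is asymptotically $4n/\log_2n$, arXiv:2612.11583.

\noindent{\bf [VDD]} {\sc M. Van den Nest, J. Dehaene, B. De Moor}, Graphical description of the action of local Clifford transformations on graph states, {\em Phys. Rev. A}, {\bf 69}, (2004), 022316.

\noindent{\bf [Z]} {\sc D. Zelinsky}, Every linear transformation is a sum of nonsingular ones, {\em Proc. Amer. Math. Soc.}, {\bf 5}, (1954), 627--630.

\end{document}
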